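\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\h}{\mathfrak h}
\newcommand{\cC}{\mathcal C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notn}{Notation}
\numberwithin{equation}{section}

\title{A Volterra equation for the non-symmetric wavefunctions\\
of the quantum nonlinear Schr\"odinger model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Vlaar's theorem that the non-symmetric wavefunctions of the quantum nonlinear Schr\"odinger model are obtained from the vacuum by explicit integral operators. As a function of its last variable, such a wavefunction satisfies a Volterra equation. The iteration of this equation stops after finitely many steps and yields Vlaar's creation operator. We also deduce the relations of the non-symmetric Yang--Baxter algebra on every $N$-particle sector.
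\end{abstract}

\section{Introduction}

In its $N$-particle sector, the quantum nonlinear Schr\"odinger (QNLS) model is the one-dimensional gas of Lieb and Liniger \cite{LL}, with coupling constant $\gamma\in\R$ and formal Hamiltonian
\[
H_\gamma=-\sum_{j=1}^N\partial_j^2+2\gamma\sum_{j<k}\delta(x_j-x_k).
\]
This note concerns a theorem which links two ways of constructing its eigenfunctions.

\subsection{Inverse scattering and Hecke algebras}

The quantum inverse scattering method \cite{Sk,G88} builds the symmetric eigenfunctions one particle at a time, by applying integral operators $B_\mu$ to the vacuum $\Psi_\emptyset=1$. The other construction starts from the integral-reflection operators of Gutkin and Sutherland \cite{GS,G82}, which Heckman and Opdam \cite{HO} related to the degenerate affine Hecke algebra. Here Gutkin's propagation operator turns a plane wave into a non-symmetric eigenfunction $\psi_{\bm\lambda}$, studied by Komori and Hikami \cite{KH,H}.

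Vlaar \cite{V1,V2} discovered that the $\psi_{\bm\lambda}$, called pre-wavefunctions in \cite{V1}, can also be built one particle at a time. He defined integral operators $b^\pm_\mu$ and proved, as his main result \cite[Thm.~5.2.2]{V1}, that
\begin{equation}\label{intro}
\psi_{\lambda_1,\dots,\lambda_N}=b^-_{\lambda_N}\cdots b^-_{\lambda_1}\Psi_\emptyset=b^+_{\lambda_1}\cdots b^+_{\lambda_N}\Psi_\emptyset .
\end{equation}
The proof in \cite{V1} characterizes $\psi_{\bm\lambda}$ as a joint eigenfunction of $N$ Dunkl-type operators and then moves each of these operators past $b^\pm_\mu$. The second step occupies the thirteen lemmas of \cite[App.~B.2]{V1}. The journal version \cite{V2} reaches \eqref{intro} through commutation relations between $b^\pm_\mu$ and the propagation operator. Our detailed comparisons are with \cite{V1}.

\subsection{Present work}

We prove \eqref{intro} without commuting $b^\pm_\mu$ with derivatives, integral-reflection operators or the propagation operator. Fix $N$ particles and let one more, at position $z$, approach from the left. Until it meets the others, the wavefunction is $\e^{\ii\mu z}$ times the $N$-particle wavefunction. After that it obeys a single first-order equation in $z$. Together these facts give a Volterra equation, which has only one solution for a counting reason. That $b^-_\mu$ solves the same equation is seen by splitting off the first index in its definition.

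The contribution is this argument, and its ingredients have the following sources. The first-order equation (Lemma~\ref{lem:ode}) is one case of Hikami's intertwining property \cite{H}; see also \cite{EOS}. We reprove it using the shift by Jucys--Murphy elements, a standard device for the degenerate affine Hecke algebra (cf.\ \cite{D}). The Volterra equation for $b^-_\mu$ appears in differentiated form in \cite[Lemmas~B.2.9--B.2.10]{V1}; our point is that, with an initial condition, it makes the other $N$ eigenvalue equations unnecessary. Solving a first-order equation by Volterra iteration is also how Jost solutions are constructed in scattering theory.

The only result we quote from the literature on the model is that the integral-reflection operators represent the symmetric group. This is already needed to define $\psi_{\bm\lambda}$.

\subsection{Outline}

Section~\ref{sec:P} reviews the propagation operator, and Section~\ref{sec:rec} proves \eqref{intro}. Section~\ref{sec:comm} is not needed for that proof. In it we derive the commutation relations of \cite[Thm.~5.3.5]{V1}, on all finite vectors of the Fock space as proposed in \cite[Conj.~5.3.6]{V1}.

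\section{The propagation operator and the pre-wavefunction}\label{sec:P}

Fix $\gamma\in\R$. The group $S_N$ acts on $\R^N$ by $w\bm e_j=\bm e_{w(j)}$, and on functions by $(wf)(\bm x)=f(w^{-1}\bm x)$. Transpositions are written $s_{jk}$, and $s_j=s_{j\,j+1}$. A vector is \emph{regular} if its entries are distinct. The regular vectors form the union of the \emph{alcoves} $w\R^N_+$, where $\R^N_+=\{x_1>\dots>x_N\}$.

On the space $\cC(\R^N)$ of continuous functions put
\[
(I_jf)(\bm x)=\int_0^{x_j-x_{j+1}}f\bigl(\bm x-y(\bm e_j-\bm e_{j+1})\bigr)\dd y,
\qquad s_{j,\gamma}=s_j+\gamma I_j\qquad(1\le j<N).
\]
These operators preserve smoothness. The result we quote \cite{G82,HO,EOS} is that \emph{$s_j\mapsto s_{j,\gamma}$ extends to a representation $w\mapsto w_\gamma$ of $S_N$ on $\cC(\R^N)$.}

\begin{defn}[\cite{G82,KH,H}]
The \emph{propagation operator} $P$ is defined on $\cC(\R^N)$ by
\begin{equation}\label{P}
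(Pf)(\bm x)=(w_\gamma f)(w\bm x)\qquad\text{whenever } w\bm x\in\overline{\R^N_+}.
\end{equation}
For $\bm\lambda\in\C^N$, the \emph{pre-wavefunction} is $\psi_{\bm\lambda}=P\e^{\ii\bm\lambda}$, where $\e^{\ii\bm\lambda}(\bm x)=\e^{\ii\sum_j\lambda_jx_j}$. For $N=0$ it is $\Psi_\emptyset=1$.
\end{defn}

The choice of $w$ in \eqref{P} does not matter. Two choices differ on the left by a product of simple transpositions fixing $w\bm x$, and for each of these $(s_{j,\gamma}g)(w\bm x)=g(w\bm x)$ for all $g$. Hence $Pf$ is continuous, and it is smooth on each alcove if $f$ is smooth. Applying \eqref{P} to the point $v^{-1}\bm x$ and the permutation $wv$ gives
\begin{equation}\label{equiv}
vP=Pv_\gamma\qquad(v\in S_N).
\end{equation}

\begin{lem}[The derivative in the last variable, \cite{H}]\label{lem:ode}
For smooth $f$ and regular $\bm x\in\R^N$,
\[
(\partial_NPf)(\bm x)=(P\partial_Nf)(\bm x)+\gamma\sum_{k:\,x_k<x_N}(Pf)(s_{kN}\bm x).
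\]
\end{lem}

\begin{proof}
The Leibniz rule gives $\partial_{j+1}I_j=I_j\partial_{j+1}-s_j$, and the fundamental theorem of calculus gives $I_j(\partial_j-\partial_{j+1})=1-s_j$. Therefore $s_{j,\gamma}\partial_j=\partial_{j+1}s_{j,\gamma}+\gamma$. Also, $s_{j,\gamma}$ commutes with $\partial_l$ for $l\ne j,j+1$. If we put
\[
Y_j=\partial_j+\gamma\sum_{k<j}(s_{kj})_\gamma ,
\]
it follows that conjugation by the involution $s_{j,\gamma}$ exchanges $Y_j$ and $Y_{j+1}$ and fixes the other $Y_l$. Thus $w_\gamma Y_N=Y_{w(N)}w_\gamma$ for all $w$. Since $s_{w(k)\,w(N)}w=ws_{kN}$, this reads
\[
\partial_{w(N)}w_\gamma=w_\gamma\Bigl(\partial_N+\gamma\sum_{k:\,w(k)>w(N)}(s_{kN})_\gamma\Bigr).
\]
Choose $w$ with $w\bm x\in\R^N_+$, so that $w(k)>w(N)$ means $x_k<x_N$. Apply both sides to $f$, evaluate at $w\bm x$, and use \eqref{P} and \eqref{equiv}.
\end{proof}

\section{Recursive construction of the pre-wavefunction}\label{sec:rec}

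\subsection{The creation operators}

\begin{notn}[Replacing variables]
Let $\mathfrak i^n_N$ be the set of $n$-tuples $\bm i=(i_1,\dots,i_n)$ of distinct elements of $\{1,\dots,N\}$. We write $\bm x_{\bm i\to\bm y}$ for $\bm x$ with each $x_{i_m}$ replaced by $y_m$. For $n=1$ we write $\bm x_{k\to y}$.
\end{notn}

\begin{defn}[{\cite[Sect.~5.1]{V1}}]
For $\mu\in\C$, $f\in\cC(\R^N)$, $\bm x\in\R^N$ and $z\in\R$, let
\begin{align}
(b^-_\mu f)(\bm x,z)&=\sum_{n=0}^N\gamma^n\sum_{\bm i\in\mathfrak i^n_N}\ \int\limits_{z>y_1>x_{i_1}>\dots>y_n>x_{i_n}}\hspace{-8mm}
\e^{\ii\mu(z+\sum_m(x_{i_m}-y_m))}f(\bm x_{\bm i\to\bm y})\dd^n\bm y,\label{bminus}\\
(b^+_\mu f)(z,\bm x)&=\sum_{n=0}^N\gamma^n\sum_{\bm i\in\mathfrak i^n_N}\ \int\limits_{x_{i_1}>y_1>\dots>x_{i_n}>y_n>z}\hspace{-8mm}
\e^{\ii\mu(z+\sum_m(x_{i_m}-y_m))}f(\bm x_{\bm i\to\bm y})\dd^n\bm y.\label{bplus}
\end{align}
In both sums the term $n=0$ is $\e^{\ii\mu z}f(\bm x)$.
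\end{defn}

Each domain of integration is a possibly empty box whose side lengths are continuous in $(\bm x,z)$, so $b^\pm_\mu f\in\cC(\R^{N+1})$.

\begin{lem}[The Volterra equation]\label{lem:volterra}
Let $\mu\in\C$ and $f\in\cC(\R^N)$. Then $g=b^-_\mu f$ is the only continuous solution of
\begin{equation}\label{volterra}
g(\bm x,z)=\e^{\ii\mu z}f(\bm x)+\gamma\sum_{k:\,x_k<z}\int_{x_k}^z\e^{\ii\mu(z-y)}\,g(\bm x_{k\to y},x_k)\dd y .
\end{equation}
\end{lem}

\begin{proof}
In the terms of \eqref{bminus} with $n\ge1$, fix $k=i_1$ and $y=y_1\in(x_k,z)$. What remains runs over the chains $x_k>y_2>x_{i_2}>\dots>y_n>x_{i_n}$. These are exactly the chains in $(b^-_\mu f)(\bm x_{k\to y},x_k)$, where the index $k$ cannot occur because $y>x_k$. Their total contribution is $\gamma\,\e^{\ii\mu(z-y)}(b^-_\mu f)(\bm x_{k\to y},x_k)$, so $b^-_\mu f$ satisfies \eqref{volterra}.

Let $r(\bm x,z)$ be the number of entries of $\bm x$ smaller than $z$. For $x_k<y<z$ we have $r(\bm x_{k\to y},x_k)<r(\bm x,z)$. Hence \eqref{volterra} determines $g$ by induction on $r$.
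\end{proof}

\begin{exm}[$N=2$]
For $z>x_1>x_2$, the right-hand side of \eqref{volterra} involves $g(x_1,y,x_2)$ with $y>x_2$, and $g(y,x_2,x_1)$ with $y>x_1$. At these points $r=0$ and $r=1$, respectively, and \eqref{volterra} gives
\begin{align*}
g(x_1,y,x_2)&=\e^{\ii\mu x_2}f(x_1,y),\\
g(y,x_2,x_1)&=\e^{\ii\mu x_1}f(y,x_2)+\gamma\int_{x_2}^{x_1}\e^{\ii\mu(x_1+x_2-y')}f(y,y')\dd y'.
\end{align*}
Substituting back produces the terms $\bm i=(2)$, $(1)$ and $(1,2)$ of \eqref{bminus}.
\end{exm}

\subsection{The recursion}

\begin{thm}[Vlaar's recursion]\label{thm:main}
For all $\gamma\in\R$, $N\ge0$, $\bm\lambda\in\C^N$ and $\mu\in\C$ we have, everywhere on $\R^{N+1}$,
\[
\psi_{\bm\lambda,\mu}=b^-_\mu\psi_{\bm\lambda},\qquad \psi_{\mu,\bm\lambda}=b^+_\mu\psi_{\bm\lambda}.
\]
Consequently \eqref{intro} holds, as an identity of continuous functions which are smooth on each alcove.
\end{thm}

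\begin{proof}
Put $g=\psi_{\bm\lambda,\mu}$. If $z\le x_k$ for all $k$, then $(\bm x,z)$ is put in decreasing order by some $w\in S_N\subset S_{N+1}$, and $w_\gamma$ does not involve the last variable. So by \eqref{P},
\begin{equation}\label{initial}
\e^{-\ii\mu z}g(\bm x,z)=\psi_{\bm\lambda}(\bm x)\qquad\text{if $z\le x_k$ for all $k$.}
\end{equation}
At regular points $(\bm x,z)$, Lemma~\ref{lem:ode} applied to $\e^{\ii(\bm\lambda,\mu)}$ gives
\begin{equation}\label{ode}
\partial_z\bigl(\e^{-\ii\mu z}g(\bm x,z)\bigr)=\gamma\sum_{k:\,x_k<z}\e^{-\ii\mu z}g(\bm x_{k\to z},x_k).
\end{equation}
Fix a regular $\bm x$. Since $g$ is continuous, we may integrate \eqref{ode} across the points $z=x_k$, starting from \eqref{initial}. The result is \eqref{volterra} with $f=\psi_{\bm\lambda}$, and by continuity it holds for all $\bm x$. Lemma~\ref{lem:volterra} now gives $g=b^-_\mu\psi_{\bm\lambda}$.

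The second identity is the mirror image of the first. In every dimension $N$ put $\sigma\bm x=(-x_N,\dots,-x_1)$ and $Rf=f\circ\sigma$. The involution $\sigma$ preserves $\R^N_+$, and $\sigma s_j\sigma=s_{N-j}$, $Rs_{j,\gamma}R=s_{N-j,\gamma}$. Hence $RP=PR$ and $R\psi_{\bm\lambda}=\psi_{\sigma\bm\lambda}$. Negating all variables in \eqref{bminus} and reading each chain backwards gives
\begin{equation}\label{mirror}
b^+_\mu=Rb^-_{-\mu}R .
\end{equation}
Therefore $b^+_\mu\psi_{\bm\lambda}=Rb^-_{-\mu}\psi_{\sigma\bm\lambda}=R\psi_{\sigma\bm\lambda,-\mu}=\psi_{\mu,\bm\lambda}$.
\end{proof}

\begin{rem}
The wavenumbers need not be real or distinct. The first half of the proof even works with $\e^{\ii\bm\lambda}$ replaced by any smooth function $f$. It then shows that $P$ maps $\e^{\ii\mu z}f(\bm x)$ to $b^-_\mu Pf$, which is the relation with the propagation operator in \cite[Prop.~5.2.5]{V1}.
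\end{rem}

\section{Commutation relations}\label{sec:comm}

\subsection{The operators on a bounded interval}

Let $J=[-L/2,L/2]$ with $L>0$, let $\h_N=\mathrm L^2(J^N)$, and let $\h_{\rm fin}$ be the algebraic direct sum of the $\h_N$. When their arguments lie in $J$, the formulae for $I_jf$, $Pf$ and $b^\pm_\mu f$ only involve values of $f$ on $J^N$. So these operators act on $\cC(J^N)$, and Theorem~\ref{thm:main} also holds as an identity in $\h_{N+1}$. For $f\in\cC(J^N)$ put
\[
(a_\mu f)(\bm x)=(b^+_\mu f)(-L/2,\bm x),\qquad (d_\mu f)(\bm x)=(b^-_\mu f)(\bm x,L/2).
\]

Uniformly in $z\in J$, each term of \eqref{bminus} and \eqref{bplus} is bounded by a constant times $\int_{J^n}|f(\bm x_{\bm i\to\bm y})|\dd^n\bm y$. By the Cauchy--Schwarz inequality, this function of $\bm x$ has $\mathrm L^2$-norm at most $L^n\|f\|$. Thus $a_\mu$, $b^\pm_\mu$ and $d_\mu$ extend to bounded operators on each $\h_N$, and they have adjoints on $\h_{\rm fin}$. Interchanging the integration variables $x_{i_m}$ and $y_m$ in the inner product $(a_\mu f,g)$ shows that $a_\mu^*=d_{\bar\mu}$. The last two generators of Vlaar's algebra are
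\[
c^\pm_\mu=(b^\mp_{\bar\mu})^* .
\]

The next lemma rests on the invertibility of $P$ on continuous functions, which is known \cite{G82,EOS}. We include a proof by a weighted norm, in the manner of Bielecki \cite{B}.

\begin{lem}[Completeness]\label{lem:dense}
The functions $\psi_{\bm\nu}$, $\bm\nu\in\R^N$, span a dense subspace of $\h_N$.
\end{lem}

\begin{proof}
For $t>0$, give $\cC(J^N)$ the norm $\|f\|_t=\max_{\bm x}\e^{-t|\bm x|^2}|f(\bm x)|$. It is equivalent to the maximum norm, and permutations are isometries for it. Put $\ell=|x_j-x_{j+1}|$. The points at which $(I_jf)(\bm x)$ evaluates $f$ have squared length $|\bm x|^2-2y(\ell-y)$, with $0\le y\le\ell$. Hence
\[
\|I_j\|_t\le\sup_{\ell\ge0}\int_0^\ell\e^{-2ty(\ell-y)}\dd y\le2\int_0^\infty\e^{-2ty^2}\dd y\longrightarrow0\qquad(t\to\infty).
\]
By \eqref{P} we get $\|P-1\|_t\le\max_w\|w_\gamma-w\|_t<1$ for large $t$, so $P$ is bounded and invertible on $\cC(J^N)$. The plane waves span a dense subspace of $\cC(J^N)$ by the Stone--Weierstrass theorem, and therefore so do their images under $P$. Finally, $\cC(J^N)$ is dense in $\h_N$.
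\end{proof}

\subsection{The non-symmetric Yang--Baxter algebra}

The idea of obtaining the relations by placing a particle at an endpoint of $J$, and then taking adjoints, is Vlaar's \cite[Sect.~5.3]{V1}; the relations are also the subject of \cite[Sect.~5]{V2}.

\begin{thm}[Non-symmetric Yang--Baxter relations]\label{thm:yb}
Let $\lambda,\mu\in\C$. On $\h_{\rm fin}$ we have
\begin{equation}\label{yb0}
[a_\lambda,a_\mu]=[b^-_\lambda,b^+_\mu]=[c^-_\lambda,c^+_\mu]=[d_\lambda,d_\mu]=0 .
\end{equation}
If $\lambda\ne\mu$, we also have the eight relations
\begin{equation}\label{yb}
[X_\lambda,Y_\mu]=\frac{\epsilon\,\ii\gamma}{\lambda-\mu}\,(Y_\lambda X_\mu-Y_\mu X_\lambda),\qquad
\epsilon=\begin{cases}+1,&\{X,Y\}=\{d,b^-\}\text{ or }\{a,c^+\},\\-1,&\{X,Y\}=\{a,b^+\}\text{ or }\{d,c^-\}.\end{cases}
\end{equation}
\end{thm}

On each sector the operators are norm-continuous in their parameter, so \eqref{yb} also holds at $\lambda=\mu$ if its right-hand side is read as a limit.

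\begin{proof}
By Lemma~\ref{lem:dense} and boundedness, a relation holds on $\h_N$ as soon as it holds on every $f=\psi_{\bm\nu}$. By Theorem~\ref{thm:main}, both $b^-_\lambda b^+_\mu f$ and $b^+_\mu b^-_\lambda f$ equal $\psi_{\mu,\bm\nu,\lambda}$. Hence $[b^-_\lambda,b^+_\mu]=0$.

Now let $\lambda\ne\mu$ and $\kappa=\ii\gamma/(\lambda-\mu)$. Integrating the exponential gives $\gamma I_{N+1}\e^{\ii(\bm\nu,\mu,\lambda)}=\kappa\,(\e^{\ii(\bm\nu,\mu,\lambda)}-\e^{\ii(\bm\nu,\lambda,\mu)})$. So by \eqref{equiv},
\begin{equation}\label{exchange}
s_{N+1}\psi_{\bm\nu,\mu,\lambda}-\psi_{\bm\nu,\lambda,\mu}=\kappa\,(\psi_{\bm\nu,\mu,\lambda}-\psi_{\bm\nu,\lambda,\mu}).
\end{equation}
We have $\psi_{\bm\nu,\mu,\lambda}=b^-_\lambda b^-_\mu f$. For $z\in J$, an entry equal to $L/2$ cannot be one of the $x_{i_m}$ in \eqref{bminus}. Therefore
\begin{align*}
\psi_{\bm\nu,\mu,\lambda}(\bm x,z,L/2)&=(d_\lambda b^-_\mu f)(\bm x,z),\\
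\psi_{\bm\nu,\mu,\lambda}(\bm x,L/2,z)&=(b^-_\lambda d_\mu f)(\bm x,z),\\
\psi_{\bm\nu,\mu,\lambda}(\bm x,L/2,L/2)&=(d_\lambda d_\mu f)(\bm x).
\end{align*}
Evaluate \eqref{exchange} at these three points. The first two give \eqref{yb} for $(X,Y)=(b^-,d)$ and $(d,b^-)$, respectively. The third gives $(1-\kappa)[d_\lambda,d_\mu]=0$. Exchanging $\lambda$ and $\mu$ gives $(1+\kappa)[d_\lambda,d_\mu]=0$ as well, so $[d_\lambda,d_\mu]=0$.

By \eqref{mirror}, conjugation by $R$ sends $b^-_{-\mu}$ to $b^+_\mu$ and $d_{-\mu}$ to $a_\mu$. This yields $[a_\lambda,a_\mu]=0$, and \eqref{yb} for $\{a,b^+\}$ with $\epsilon=-1$.

Finally, write $X^\dagger_\mu=(X_{\bar\mu})^*$, so that $a^\dagger=d$, $d^\dagger=a$ and $(b^\pm)^\dagger=c^\mp$. Take the adjoint of \eqref{yb} at the parameters $(\bar\mu,\bar\lambda)$. As $\gamma$ is real, the result is \eqref{yb} for the pair $(Y^\dagger,X^\dagger)$ with the same $\epsilon$. This gives the four relations involving $c^\pm$. Likewise $[c^-_\lambda,c^+_\mu]=0$ is the adjoint of $[b^-_{\bar\mu},b^+_{\bar\lambda}]=0$.
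\end{proof}

\section{Conclusions}

The creation operator $b^-_\mu$ is the solution operator of the initial value problem \eqref{initial}--\eqref{ode}. This proves the recursion and also explains the formula \eqref{bminus}, whose chains record the successive steps of the Volterra iteration. Vlaar asks in \cite[Ch.~6]{V1} for similar recursions under other boundary conditions. We have not examined whether an initial value problem in one variable produces those as well.

\begin{thebibliography}{99}

\bibitem{B} A.~Bielecki. Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires. \emph{Bull. Acad. Polon. Sci. Cl. III}, 4:261--264, 1956.

\bibitem{D} V.~G. Drinfeld. Degenerate affine Hecke algebras and Yangians. \emph{Funktsional. Anal. i Prilozhen.}, 20(1):69--70, 1986.

\bibitem{EOS} E.~Emsiz, E.~M. Opdam, and J.~V. Stokman. Periodic integrable systems with delta-potentials. \emph{Comm. Math. Phys.}, 264(1):191--225, 2006. arXiv:math/0503034.

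\bibitem{G82} E.~Gutkin. Integrable systems with delta-potential. \emph{Duke Math. J.}, 49(1):1--21, 1982.

\bibitem{G88} E.~Gutkin. Quantum nonlinear Schr\"odinger equation: two solutions. \emph{Phys. Rep.}, 167(1--2):1--131, 1988.

\bibitem{GS} E.~Gutkin and B.~Sutherland. Completely integrable systems and groups generated by reflections. \emph{Proc. Nat. Acad. Sci. U.S.A.}, 76(12):6057--6059, 1979.

\bibitem{HO} G.~J. Heckman and E.~M. Opdam. Yang's system of particles and Hecke algebras. \emph{Ann. of Math. (2)}, 145(1):139--173, 1997.

\bibitem{H} K.~Hikami. Notes on the structure of the $\delta$-function interacting gas. Intertwining operator in the degenerate affine Hecke algebra. \emph{J. Phys. A}, 31(4):L85--L91, 1998.

\bibitem{KH} Y.~Komori and K.~Hikami. Nonlinear Schr\"odinger model with boundary, integrability and scattering matrix based on the degenerate affine Hecke algebra. \emph{Internat. J. Modern Phys. A}, 12(30):5397--5410, 1997.

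\bibitem{LL} E.~H. Lieb and W.~Liniger. Exact analysis of an interacting Bose gas. I. The general solution and the ground state. \emph{Phys. Rev. (2)}, 130:1605--1616, 1963.

\bibitem{Sk} E.~K. Sklyanin. Quantum variant of the method of the inverse scattering problem. \emph{J. Sov. Math.}, 19(5):1546--1596, 1982.

\bibitem{V1} B.~Vlaar. \emph{A non-symmetric Yang--Baxter algebra for the quantum nonlinear Schr\"odinger model}. PhD thesis, University of Glasgow, 2011. arXiv:1303.6450.

\bibitem{V2} B.~Vlaar. A non-symmetric Yang--Baxter algebra for the quantum nonlinear Schr\"odinger model. \emph{J. Phys. A}, 46:235206, 2013. arXiv:1207.0723.

\end{thebibliography}

\end{document}
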